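\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CL}{\mathcal{B}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\CCP}{\mathrm{CCP}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dd}{\mathrm{dd}}
\newcommand{\rn}{\mathrm{r}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\smnoind}{\smallskip\noindent}

\begin{document}

\title{Isometric duality for operator systems with generating cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


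\begin{abstract}
Let $S$ be a complete operator system with a generating cone. Jia and Ng showed that the canonical complete order isomorphism $\beta_S:(S^\rd)^\rd\to S^{**}$ is completely isometric when $S$ is approximately unital. We compute $\|\beta_S^{-1}\|_\cb$ for every $S$: it equals $\sup_n\gamma_n(S)$, where $\gamma_n(S)$ is the best constant for dominating self-adjoint $n\times n$ matrices over $S$ by positive ones. We prove that $\gamma_n(S)\leq(2n/k-1)\gamma_k(S)$ for $k\leq n$, and that this is optimal for all $k$ and $n$. Linear growth occurs even for function systems, which answers a question of Humeniuk, Kennedy and Manor.

For function systems we prove the converse of the theorem of Jia and Ng: if $\beta_S$ is isometric on $2\times2$ matrices, then $S$ is approximately unital. This fails for systems of $M_2$-valued functions. It also has no approximate version: for each $\epsilon>0$, there is a function system with $\|\beta_S^{-1}\|_\cb\leq1+\epsilon$ whose bidual has no order unit.
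\end{abstract}

\maketitle

\section{Introduction and Notations}

Ng \cite{Ng} and Jia and Ng \cite{JN} developed a duality theory for operator systems that need not have a unit. Suppose that $S$ is a complete operator system with a generating cone, i.e. $S_\sa=S_+-S_+$. The operator system dual $S^\rd$ is the matrix ordered space $S^*$ with the matrix norm
\[
\|\phi\|^\rn:=\sup\big\{\|\phi^{(m)}(u)\|:u\in M_m(S)_+;\ \|u\|\leq1;\ m\in\BN\big\},
\]
where $\phi\in M_k(S^*)=\CB(S,M_k)$. It comes with two completely contractive complete order isomorphisms,
\[
\iota_{S^*}:S^*\to S^\rd\qquad\text{and}\qquad\beta_S:(S^\rd)^\rd\to S^{**}.
\]
The system $S$ is called \emph{dualizable} if $\iota_{S^*}^{-1}$ is completely bounded. According to Proposition 6.8 and Theorem 6.9 of \cite{JN}, if $S$ is \emph{approximately unital} (equivalently, if $S^{**}$ is unital), then $\beta_S$ is a complete isometry and $\|\iota_{S^*}^{-1}\|_\cb\leq4$, and the dual functor is full on the class of such systems.

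This article has two aims. The first is to replace these statements by exact ones that hold for every $S$. The second is to decide to what extent approximate units are necessary.

For the first aim, we use the following quantities.

\begin{defn}
For an operator system $S$ and $x\in M_n(S)_\sa$, put
\[
\rho(x):=\inf\{\|u\|:u\in M_n(S)_+;\ x\leq u\}\in[0,\infty].
\]
The \emph{domination constants} of $S$ are
\[
\gamma_n(S):=\sup\{\rho(x):x\in M_n(S)_\sa;\ \|x\|\leq1\}\quad\text{and}\quad\gamma(S):={\sup}_n\gamma_n(S).
\]
\end{defn}

We will prove the following for a complete operator system $S$ with a generating cone.
\begin{itemize}
\item $\|\beta_S^{-1}\|_\cb=\gamma(S)$ (Theorem \ref{thm:norm}). Thus, $\beta_S$ is a complete isometry if and only if every self-adjoint matrix of norm less than $1$ lies below a positive contraction. This is also the exact condition for the dual functor to be full on morphisms out of $S$ (Corollary \ref{cor:full}).
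\item If $S$ is approximately unital and $\dim S\geq2$, then $\|\iota_{S^*}^{-1}\|_\cb=2$. If one only knows that $\beta_S$ is a complete isometry, then the optimal bound is $3$ (Proposition \ref{prop:iota}).
\item $\gamma_n(S)\leq(2n/k-1)\gamma_k(S)$ whenever $k\leq n$, and the constant is attained for all $k$ and $n$ (Proposition \ref{prop:growth} and Theorem \ref{thm:sharp}(a)).
\item There is a function system with $\gamma_1=1$ and $\gamma_n\geq(n+1)/2$ for all $n$ (Theorem \ref{thm:sharp}(b)). It has a generating cone but is not dualizable, so the question on function systems raised in the introduction of \cite{HKM} has a negative answer.
\end{itemize}
Here, a \emph{function system} is a closed self-adjoint subspace of some $C(X)$ with $X$ compact Hausdorff; it need not contain the constants. For function systems we determine the order of the largest possible growth of $\gamma_n$, but not its exact constant.

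Concerning the second aim, our main results are the following.
\begin{itemize}
\item For a function system $S$ with a generating cone, $\beta_S$ is a complete isometry if and only if $S$ is approximately unital, and this already follows from $\gamma_2(S)=1$ (Theorem \ref{thm:rigid}).
\item This equivalence fails for subsystems of $C(X,M_2)$ (Example \ref{eg:M2}).
\item For each $\epsilon>0$, there is a function system $S$ with $\|\beta_S^{-1}\|_\cb\leq1+\epsilon$ that is not even order isomorphic, as a Banach space, to an approximately unital operator system (Theorem \ref{thm:unstable}).
\end{itemize}

Let us compare this with earlier work. The question of when $\beta_S$ is completely isometric goes back to \cite{Ng}. Besides the result above, \cite[Theorem 5.11]{JN} gives functorial reformulations and shows that matrix regularity is sufficient. Ng and Tan \cite{NT} introduce an operator system predual $V_\#$, characterize the systems that they call \emph{tight} by $S\cong(S^\rd)_\#$, and report that the dual functor is an equivalence on tight systems. The system $(S^\rd)_\#$ is $S$ with the norm \eqref{eqt:dd} below. Thus, Theorem \ref{thm:norm}(a) is a formula for its norm, and the fullness assertion in Corollary \ref{cor:full} overlaps with that work.

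The equivalence of dualizability with bounded positive decomposition is due to Ng \cite[Theorem 3.9]{Ng}, and a geometric form of it is in \cite{HKM}. Araiza and Oikhberg \cite{AO} study the duality between generation and normality, a related renorming, and generation criteria for minimal and maximal matricial structures, including those on Banach lattices. The scalar theory is classical (see \cite{BR}). Section \ref{sec:norm} follows this line of ideas, while keeping track of exact constants. The number $2n/k-1$ was found in \cite{ADMPR} as the largest completely bounded norm of a unital $k$-positive map into $M_n$, and our averaging argument and test matrix are of the kind used for that problem. Finally, it is shown in \cite[Theorem C]{CKKP} that if $S\subseteq\CL(H)$ is ``completely approximately $1$-generated'', then positive functionals on each $M_n(S)$ have norm preserving positive extensions. Theorem \ref{thm:rigid} shows that for a function system with a generating cone, this extension property forces an approximate unit.

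We end this section with notation and with the results that will be quoted. An \emph{operator system} is a non-zero closed self-adjoint subspace of some $\CL(H)$, with the induced matrix norm and matrix cone. Positive maps are understood to be bounded and self-adjoint. We write $B_E$ for the closed unit ball of $E$, and $B_E^+$ for its positive part. The set of completely positive complete contractions from $S$ to $T$ is $\CCP(S,T)$, and a subscript $w$ indicates weak$^*$-continuity. Scalars are identified with multiples of the identity matrix. For $x\in M_n(S)$, the self-adjoint matrix $\tilde x:=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ has the same norm as $x$.

\begin{enumerate}[label=(F\arabic*)]
\item $S$ has a generating cone if and only if $B_S^+-B_S^+$ is a zero neighborhood of $S_\sa$. In this case, $S^\rd$ is a dual operator system with a generating cone, and $\iota_{S^*}$ and $\beta_S$ are Banach space isomorphisms, weak$^*$-homeomorphisms and complete order isomorphisms \cite[Proposition 5.7 and Theorem 5.11(a)]{JN}.
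\item The inclusion $S\subseteq S^{**}$ is a completely isometric complete order embedding. The sets $B_{M_n(S)}$ and $B^+_{M_n(S)}$ are weak$^*$-dense in $B_{M_n(S^{**})}$ and $B^+_{M_n(S^{**})}$, respectively \cite[Corollaries 2.8 and 3.7]{JN}.
\item An operator system remains an operator system if its matrix cone is replaced by a smaller closed matrix cone \cite[Corollary 4.3]{JN}.
\item $S$ is approximately unital if and only if $S^{**}$ is a unital operator system. This holds if there is an increasing net $\{a_i\}$ in $S_+$ such that
\[
\|x\|=\inf\{t>0:tI_{2n}\otimes a_i+\tilde x\geq0\text{ for some }i\}
\]
for all $n\in\BN$ and $x\in M_n(S)$ \cite[Theorem 6.7]{JN}.
\item Let $D_m\subseteq M_m(S)_\sa$ ($m\in\BN$) be closed sets containing $0$ that form a matrix convex set, and let $x\in M_n(S)_\sa\setminus D_n$. There is a bounded self-adjoint map $\phi:S\to M_n$ with $\phi^{(m)}(w)\leq1$ for all $m$ and all $w\in D_m$, but $\phi^{(n)}(x)\not\leq1$ (see \cite[Theorem 5.4]{EW} and \cite[Proposition 2.6]{JN}).
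\end{enumerate}

\section{Preliminaries: The domination constants}

The function $\rho$ is subadditive and positively homogeneous. Since $-v\leq x\leq u$ implies $\|x\|\leq\max\{\|u\|,\|v\|\}$, we have
\[
1\leq\gamma_1(S)\leq\gamma_2(S)\leq\cdots.
\]
By (F1), $\gamma_1(S)$ is finite exactly when $S$ has a generating cone. Working coordinatewise, one sees that the constant $\gamma_n$ of a $c_0$-direct sum is the supremum of the constants $\gamma_n$ of its summands. Note also that a $c_0$-direct sum of function systems is a function system.

\begin{prop}\label{prop:growth}
If $S$ is an operator system and $k\leq n$, then $\gamma_n(S)\leq(2n/k-1)\gamma_k(S)$.
\end{prop}
\begin{proof}
We may assume that $k<n$ and $\gamma_k(S)<\infty$. Let $P\in M_n$ be a random projection of rank $k$ with unitarily invariant distribution. Then $\BE P=k/n$, and we claim that
\begin{equation}\label{eqt:average}
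A=\frac{n^2}{k^2}\,\BE\Big[PAP-\frac1n\Tr(PA)(1-P)\Big]\qquad(A\in M_n).
\end{equation}
Indeed, the right side commutes with unitary conjugations, so it equals $aA+b\Tr(A)$ for some scalars $a,b$. Evaluation at the identity gives $a+nb=1$. As linear operators on $M_n$, the maps $A\mapsto PAP$ and $A\mapsto\Tr(PA)(1-P)$ have traces $k^2$ and $0$. Hence $n^2a+nb=n^2$, and so $a=1$ and $b=0$.

By Carath\'eodory's theorem, we may replace $P$ by a random projection with finitely many values, while keeping both \eqref{eqt:average} and $\BE P=k/n$. Write $P=VV^*$ for an isometry $V:\BC^k\to\BC^n$. Let $x\in B_{M_n(S)_\sa}$ and $\lambda>\gamma_k(S)$. Choose $u_V,v_V\in\lambda B^+_{M_k(S)}$ with $-v_V\leq V^*xV\leq u_V$, and set
\[
u:=\frac{n^2}{k^2}\,\BE\Big[Vu_VV^*+\frac1n(1-P)\otimes\Tr(v_V)\Big],
\]
where $\Tr(v_V)\in S$ is the sum of the diagonal entries. Then $u\geq0$, and \eqref{eqt:average} gives $u\geq x$. In $M_n(\CL(H))$, we have
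\[
u\leq\lambda\frac{n^2}{k^2}\,\BE\Big[P+\frac kn(1-P)\Big]=\lambda\Big(\frac{2n}k-1\Big).\qedhere
\]
\end{proof}

Denote by $\CQ_k(S)$ the set of completely positive maps $\phi:S\to M_k$ with $\|\phi\|^\rn\leq1$, and by $D_n$ the norm closure of $B^+_{M_n(S)}-M_n(S)_+$.

\begin{lem}\label{lem:sep}
Let $S$ be an operator system and $n\in\BN$.

\smnoind
(a) If $x\in D_n$, then $\phi^{(n)}(x)\leq1$ for all $k\in\BN$ and $\phi\in\CQ_k(S)$. If $x\in M_n(S)_\sa\setminus D_n$, then $\phi^{(n)}(x)\not\leq1$ for some $\phi\in\CQ_n(S)$.

\smnoind
(b) If every map in $\CQ_n(S)$ is completely contractive, then $\gamma_n(S)=1$.
\end{lem}
\begin{proof}
(a) The first statement is clear. The sets $D_m$ form a matrix convex set containing $0$, so (F5) provides a separating map $\phi:S\to M_n$. Since $-M_m(S)_+\subseteq D_m$ is a cone, $\phi$ is completely positive. Since $B^+_{M_m(S)}\subseteq D_m$, we get $\|\phi\|^\rn\leq1$.

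\smnoind
(b) By part (a), $B_{M_n(S)_\sa}\subseteq D_n$. Let $x_0\in B_{M_n(S)_\sa}$ and $0<\epsilon<1$. Inductively, write $x_j=u_j-v_j+x_{j+1}$ with $u_j,v_j\geq0$, $\|u_j\|\leq\epsilon^j$ and $\|x_{j+1}\|\leq\epsilon^{j+1}$. As the cone is closed, $x_0\leq\sum_ju_j$. Hence $\rho(x_0)\leq(1-\epsilon)^{-1}$.
\end{proof}

\section{The norms of the canonical maps}\label{sec:norm}

In this section, $S$ is an operator system with a generating cone. We identify $(S^\rd)^\rd$ with $S^{**}$ as a matrix ordered space, through $\beta_S$. Since $B^+_{M_k(S^\rd)}=\CQ_k(S)$, the matrix norm of $(S^\rd)^\rd$ becomes
\begin{equation}\label{eqt:dd}
\|z\|^\dd=\sup\big\{\|(\phi^{**})^{(n)}(z)\|:\phi\in\CQ_k(S);\ k\in\BN\big\}\qquad(z\in M_n(S^{**})).
\end{equation}

\begin{thm}\label{thm:norm}
Let $S$ be an operator system with a generating cone.

\smnoind
(a) $\|x\|^\dd=\max\{\rho(x),\rho(-x)\}$ for every $x\in M_n(S)_\sa$.

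\smnoind
(b) The restriction of $(\beta_S^{-1})^{(n)}$ to $M_n(S^{**})_\sa$ has norm $\gamma_n(S)$. Consequently, $\|\beta_S^{-1}\|_\cb=\gamma(S)$.

\smnoind
(c) $\gamma(S)\leq\|\iota_{S^*}^{-1}\|_\cb\leq2\gamma(S)+1$. In particular, $S$ is dualizable if and only if $\beta_S^{-1}$ is completely bounded.
\end{thm}
\begin{proof}
(a) By Proposition \ref{prop:growth}, $\gamma_n(S)$ is finite. Thus, the sublinear function $\rho$ is continuous on $M_n(S)_\sa$, and $D_n=\{x:\rho(x)\leq1\}$. On the other hand, Lemma \ref{lem:sep}(a) says that $\|x\|^\dd\leq1$ if and only if both $x$ and $-x$ belong to $D_n$.

\smnoind
(b) By part (a), the supremum of $\|\cdot\|^\dd$ on $B_{M_n(S)_\sa}$ is $\gamma_n(S)$. The norm \eqref{eqt:dd} is weak$^*$-lower semicontinuous, so (F2) shows that its supremum on $B_{M_n(S^{**})_\sa}$ is the same. The second statement follows by passing from $z$ to $\tilde z$.

\smnoind
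(c) Each $\phi\in\CQ_k(S)$ satisfies $\|\phi\|_\cb\leq\|\iota_{S^*}^{-1}\|_\cb$. This gives the first inequality, by \eqref{eqt:dd} and part (b). For the second, let $\lambda>\gamma(S)$. Every $x\in B_{M_n(S)_\sa}$ is a difference $u-(u-x)$ of positive elements with norms at most $\lambda$ and $\lambda+1$. Hence $\|\phi^{(n)}(x)\|\leq(2\lambda+1)\|\phi\|^\rn$ for every $\phi\in M_k(S^*)$. For a general $x$, observe that $\phi^{(n)}(x)$ is a corner of $\phi^{(2n)}(\tilde x)$.
\end{proof}

Part (a) gives $\|u\|^\dd=\|u\|$ for $u\in M_n(S)_+$. Using part (a) once more, we obtain
\begin{equation}\label{eqt:hull}
\gamma\big((S^\rd)^\rd\big)=1\qquad\text{whenever }\dim S<\infty.
\end{equation}

\begin{cor}\label{cor:full}
For an operator system $S$ with a generating cone, the following are equivalent.
\begin{enumerate}[label=\ \ T\arabic*).]
\item $\beta_S$ is a complete isometry.
\item $\gamma(S)=1$.
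\item For every operator system $T$ with a generating cone, the dual functor maps $\CCP(S,T)$ onto $\CCP_w(T^\rd,S^\rd)$.
\item Statement (T3) holds for $T=M_k$, for every $k\in\BN$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm:norm}(b) gives (T1) $\Leftrightarrow$ (T2). By (F1) and (F2), the weak$^*$-continuous completely positive maps from $T^\rd$ to $S^\rd$ are the adjoints of the completely positive maps $\varphi:S\to T$. Such an adjoint is completely contractive if and only if
\begin{equation}\label{eqt:pos-contr}
\|\varphi^{(m)}(u)\|\leq1\qquad(u\in B^+_{M_m(S)};\ m\in\BN).
\end{equation}
Indeed, \eqref{eqt:pos-contr} implies $\|\psi\circ\varphi\|^\rn\leq\|\psi\|^\rn$ for all $\psi\in M_k(T^*)$. The converse holds because the maps in $\CCP(T,M_k)$, for $k\in\BN$, determine the matrix norm of $T$.

Assume (T2) and \eqref{eqt:pos-contr}. A self-adjoint $x\in M_m(S)$ with $\|x\|<1$ satisfies $-v\leq x\leq u$ for some positive contractions $u$ and $v$. Hence $\|\varphi^{(m)}(x)\|\leq1$, and $\varphi$ is completely contractive. This proves (T3), which contains (T4). Finally, (T4) says that all maps in $\CQ_k(S)$ are completely contractive, and Lemma \ref{lem:sep}(b) yields (T2).
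\end{proof}

\begin{prop}\label{prop:iota}
(a) If $S$ is approximately unital and $\dim S\geq2$, then $\|\iota_{S^*}^{-1}\|_\cb=2$.

\smnoind
(b) If $\beta_S$ is a complete isometry, then $\|\iota_{S^*}^{-1}\|_\cb\leq3$. Equality holds for a three dimensional operator system.
\end{prop}
\begin{proof}
For $f\in S^*_\sa$, put $q(f):=\sup f(B_S^+)$. Compressing by unit vectors, we see that $\|f\|^\rn=\max\{q(f),q(-f)\}$.

\smnoind
(a) Let $e$ be the unit of $M_n(S^{**})$. Each $x\in B_{M_n(S)_\sa}$ is the difference of the positive contractions $(e+x)/2$ and $(e-x)/2$. By (F2), $\|\phi^{(n)}(x)\|\leq2\|\phi\|^\rn$ for all $\phi\in M_k(S^*)$, and hence $\|\iota_{S^*}^{-1}\|_\cb\leq2$. Conversely, the unit sphere of $S^*_\sa$ is connected, so it contains some $f$ with $q(f)=q(-f)$. As $B_S^+-B_S^+\subseteq B_S$, we get $\|f\|\geq q(f)+q(-f)=2\|f\|^\rn$.

\smnoind
(b) The inequality is contained in Theorem \ref{thm:norm}(c). Let $T$ be the function system spanned by the three coordinate functions $x,u,v$ on
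\[
\{(a,b,c)\in\mathbb{R}^3:\max\{a,0\}\leq b\leq1;\ \max\{-a,0\}\leq c\leq1\}.
\]
By Farkas' lemma, $T_+$ consists of the elements $w=\alpha_1u+\alpha_2(u-x)+\alpha_3v+\alpha_4(v+x)$ with all $\alpha_i\geq0$. Define $f\in T^*_\sa$ by $f(x)=3$, $f(u)=1$ and $f(v)=-1$. Then $f(w)=\alpha_1-2\alpha_2-\alpha_3+2\alpha_4$, so that
\[
-w(-1,1,1)\leq f(w)\leq w(1,1,1).
\]
Thus $\|f\|^\rn\leq1$. The system $S:=(T^\rd)^\rd$ has the same positive contractions as $T$, and $\gamma(S)=1$ by \eqref{eqt:hull}. Since $-v\leq x\leq u$, we have $\|x\|^\dd\leq1$. Therefore, $f$ has norm at least $3$ in $S^*$ and at most $1$ in $S^\rd$.
\end{proof}

\section{Operator systems with generating cones that are not dualizable}

\begin{thm}\label{thm:sharp}
(a) For each $k\in\BN$, there is an operator system $S$ with $\gamma_k(S)=1$ and $\gamma_n(S)=2n/k-1$ for all $n\geq k$.

\smnoind
(b) There is a function system $T$ with $\gamma_1(T)=1$ and $\gamma_n(T)\geq(n+1)/2$ for all $n\in\BN$.

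\smnoind
These systems have generating cones and are not dualizable.
\end{thm}
\begin{proof}
The last statement follows from Theorem \ref{thm:norm}(c). By taking $c_0$-direct sums, it suffices to construct the examples for one fixed $n\geq k$. In view of Proposition \ref{prop:growth}, we only need lower bounds for $\gamma_n$.

\smnoind
(a) Let $Y$ be the set of pairs $y=(\sigma,V)$, where $\sigma=\pm1$ and $V:\BC^k\to\BC^n$ is an isometry. Let $E$ be the $^*$-vector space whose basis consists of the entries of formal self-adjoint matrices $x\in M_n(E)$ and $u_y\in M_k(E)$ ($y\in Y$). Put $x_y:=\sigma V^*xV$. Denote by $K_m$ the set of self-adjoint linear maps $\phi:E\to M_m$ such that
\[
0\leq\phi^{(k)}(u_y)\leq1\quad\text{and}\quad\phi^{(k)}(x_y)\leq\phi^{(k)}(u_y)\qquad(y\in Y).
\]
Every vector in $\BC^n\otimes\BC^k$ lies in $V\BC^k\otimes\BC^k$ for some $V$. Hence $\|\phi^{(n)}(x)\|\leq1$ for $\phi\in K_k$, and $K_k$ is compact under pointwise convergence. Let $S$ be the closure of the image of $E$ in $C(K_k,M_k)$, with the induced matrix norm. In $S$, we have $\|x\|\leq1$ and $\|u_y\|\leq1$.

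Elements of $K_1$ define contractive functionals on $S$, since $\psi(\cdot)I_k\in K_k$ for $\psi\in K_1$. If $\phi\in K_m$, then its compressions by unit vectors lie in $K_1$, so $\phi$ defines a bounded map on $S$. We declare $z\in M_l(S)_\sa$ to be positive if $\phi^{(l)}(z)\geq0$ for all $m\in\BN$ and $\phi\in K_m$. By (F3), this turns $S$ into an operator system, in which $u_y$ and $u_y-x_y$ are positive. It follows that each map in $\CQ_k(S)$ belongs to $K_k$, and is therefore completely contractive. Lemma \ref{lem:sep}(b) gives $\gamma_k(S)=1$.

Let $\omega\in M_n\otimes M_n$ be the projection onto the span of $\sum_ie_i\otimes e_i$, where $e_1,\dots,e_n$ is the standard basis, and set $\Sigma:=(2n/k)\omega-1$. The matrix $(V\otimes I_n)^*\omega(V\otimes I_n)$ has rank one and trace $k/n$. Hence
\[
\Sigma_y:=\sigma(V\otimes I_n)^*\Sigma(V\otimes I_n)
\]
is a self-adjoint unitary, and we can define $\phi_+,\phi_-\in K_n$ by
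\[
\phi_\pm^{(n)}(x):=\pm\Sigma\quad\text{and}\quad\phi_\pm^{(k)}(u_y):=(1\pm\Sigma_y)/2.
\]
Their sum is $\tau(\cdot)I_n$, where $\tau\in K_1$ is given by $\tau^{(n)}(x)=0$ and $\tau^{(k)}(u_y)=1$. If $u\in M_n(S)_+$ and $x\leq u$, then
\[
\Sigma\leq\phi_+^{(n)}(u)\leq\tau^{(n)}(u)\otimes I_n\leq\|u\|.
\]
Thus $\rho(x)\geq2n/k-1$.

\smnoind
(b) Take $k=1$ above, and let $T$ be the same space with the matrix cone induced from $C(K_1)$. The argument of part (a) again gives $\gamma_1(T)=1$. Now $Y$ consists of pairs $(\sigma,\xi)$ with $\xi\in\BC^n$ a unit vector. A point of $K_1$ is a pair $(A,t)\in(M_n)_\sa\times[0,1]^Y$ with $t_{(\sigma,\xi)}\geq\sigma\langle A\xi,\xi\rangle$, and $x(A,t)=A$.

Suppose that $u\in M_n(T)_+$ and $x\leq u$. The entries of $u$ are uniform limits of elements that involve only finitely many $u_y$. Hence $u(0,t)=\sum_yt_yZ_y$ for a summable family of matrices $Z_y\geq0$ with $\sum_yZ_y\leq\|u\|$. For a unit vector $\eta$, let $P_\eta$ be the projection onto $\BC\eta$. Let $t^\pm_{(\sigma,\xi)}$ be $|\langle\xi,\eta\rangle|^2$ if $\sigma=\pm1$, and $0$ otherwise. Both $(P_\eta,t^+)$ and $(-P_\eta,t^-)$ lie in $K_1$, so
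\[
P_\eta\leq u(P_\eta,t^+)+u(-P_\eta,t^-)=u(0,t^++t^-)={\sum}_{y=(\sigma,\xi)}|\langle\xi,\eta\rangle|^2Z_y.
\]
Apply the vector state of $\eta$, and average over the unit sphere. This gives
\[
1\leq\sum_{y=(\sigma,\xi)}\frac{\Tr(Z_y)+\langle Z_y\xi,\xi\rangle}{n(n+1)}\leq\frac{2\|u\|}{n+1}.\qedhere
\]
\end{proof}

\section{Approximately unital function systems}

\begin{thm}\label{thm:rigid}
Let $S\subseteq C(X)$ be a function system with a generating cone. The following are equivalent.
\begin{enumerate}[label=\ \ A\arabic*).]
\item $S$ is approximately unital.
\item $\beta_S$ is a complete isometry.
\item $\gamma_2(S)=1$.
\item Every positive functional on $M_2(S)$ extends to a positive functional on $M_2(C(X))$ with the same norm.
\item $\|f_1+f_2\|=\|f_1\|+\|f_2\|$ for all $f_1,f_2\in S^*_+$.
\end{enumerate}
\end{thm}
\begin{proof}
(A1) $\Rightarrow$ (A2) is \cite[Proposition 6.8(c)]{JN}, and (A2) $\Rightarrow$ (A3) follows from Theorem \ref{thm:norm}(b).

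\smnoind
(A3) $\Rightarrow$ (A4).
We use the Jordan decomposition argument of \cite{CKKP}. If $F$ is a positive functional on $M_2(S)$, then (A3) gives $\|F\|=\sup F(B^+_{M_2(S)})$. Let $F_+-F_-$ be the Jordan decomposition of a self-adjoint norm preserving extension of $F$. Then
\[
\|F_+\|+\|F_-\|=\sup F(B^+_{M_2(S)})\leq\|F_+\|,
\]
and so $F_-=0$.

\smnoind
(A4) $\Rightarrow$ (A5).
Write $\gamma_1:=\gamma_1(S)$. Every $g\in S^*_+$ satisfies
\begin{equation}\label{eqt:normal}
\|g\|\leq\gamma_1\sup g(B_S^+).
\end{equation}
Let $f_1,f_2\in S^*_+$, and assume that $f:=f_1+f_2$ has norm $1$. By \eqref{eqt:normal}, $\|g\|\leq\gamma_1$ whenever $0\leq g\leq f$. Fix $s,\delta\in(0,1)$, and pick $e\in B_{S_\sa}$ with $f(e)>1-\delta$. Consider the weak$^*$-closed convex cone
\[
\mathcal C:=\{c\in S^*_+:c(e)\geq s\|c\|\}.
\]
The set $\{c\in\mathcal C:c\leq f_1\}$ is weak$^*$-compact. Let $c_1$ maximize $c(e)$ on this set, and put $h:=f_1-c_1$. By maximality,
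\begin{equation}\label{eqt:singular}
c\in\mathcal C\text{ and }c\leq h\quad\text{imply}\quad c(e)=0.
\end{equation}
We will show that $h$ is small.

With $\zeta:=(1,\delta)^{\mathrm t}$, define a positive functional on $M_2(S)$ by
\[
F(x):=(f-h)(x_{11})+h(\zeta^*x\zeta)=f(x_{11})+\delta h(x_{12}+x_{21})+\delta^2h(x_{22}).
\]
We have $\|F\|\leq1+3\gamma_1\delta$. The extension provided by (A4) has the form $x\mapsto\sum_{a,b}\int x_{ab}\,d\mu_{ab}$ for regular Borel measures $\mu_{ab}$ on $X$. The matrix $[\int w\,d\mu_{ab}]_{a,b}$ is positive for every bounded Borel function $w\geq0$, and $\mu_{11}(X)\leq\|F\|$. The measures $\mu_{11}$, $\mu_{12}$ and $\mu_{22}$ represent the functionals $f$, $\delta h$ and $\delta^2h$ on $S$.

Let $G:=\{\omega\in X:e(\omega)\geq s\}$. The functional $c(y):=\delta^{-2}\int_Gy\,d\mu_{22}$ on $S$ satisfies $0\leq c\leq h$ and
\[
c(e)\geq s\delta^{-2}\mu_{22}(G)\geq s\|c\|.
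\]
Hence \eqref{eqt:singular} forces $\mu_{22}(G)=0$. Let $y\in B_S^+$. Positivity of the matrix for $w=y1_G$ gives $\int_Gy\,d\mu_{12}=0$. Positivity of the matrix for $w=y1_{X\setminus G}$ then gives
\[
\delta^2h(y)^2=\Big|\int_{X\setminus G}y\,d\mu_{12}\Big|^2\leq\mu_{11}(X\setminus G)\,\delta^2h(y).
\]
Thus $h(y)\leq\mu_{11}(X\setminus G)$. Moreover,
\[
(1-s)\mu_{11}(X\setminus G)\leq\int(1-e)\,d\mu_{11}\leq\|F\|-f(e)\leq4\gamma_1\delta.
\]
By \eqref{eqt:normal}, we obtain $\|h\|\leq\eta:=4\gamma_1^2\delta/(1-s)$. Consequently,
\[
s\|f_1\|\leq s\|c_1\|+\eta\leq c_1(e)+\eta\leq f_1(e)+2\eta.
\]
The same argument applies to $f_2$, with the same $e$. Adding the two inequalities yields $s(\|f_1\|+\|f_2\|)\leq1+4\eta$. Now let $\delta\to0$, and then $s\to1$.

\smnoind
(A5) $\Rightarrow$ (A1).
Put $O:=\{a\in S_+:\|a\|<1\}$. We first show that finitely many elements $y_1,\dots,y_m\in S_\sa$ of norm less than $1$ have a common upper bound in $O$. This is classical (cf. \cite{KFNg}), and we include the argument. We may assume that $y_1=0$. Choose $r<1$ with $\|y_i\|\leq r$ for all $i$. The tuple $(y_i)_i$ lies in the closure of the convex set
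\[
\{(b-v_i)_i:b\in rB_{S_\sa};\ v_1,\dots,v_m\in S_+\}.
\]
Otherwise, separation would give $g_i\in S^*_+$ with $\sum_ig_i(y_i)>r\|\sum_ig_i\|=r\sum_i\|g_i\|$, which is impossible. Hence $y_i\leq b+z_i$ for some $b\in rB_{S_\sa}$ and arbitrarily small $z_i\in S_\sa$. As $\gamma_1<\infty$, each $z_i$ lies below a small positive element. Adding these elements to $b$ gives the required upper bound. In particular, $O$ is an increasing net.

Let $x\in M_n(S)$ with $\|x\|<1$. The elements $-\xi^*\tilde x\xi$, for unit vectors $\xi\in\BC^{2n}$, form a compact subset of the open unit ball of a finite dimensional subspace of $S_\sa$. This subset lies in the convex hull of finitely many points of that open ball, so it has an upper bound $a\in O$. Since positivity in $M_{2n}(S)$ is tested at the points of $X$, we get $I_{2n}\otimes a+\tilde x\geq0$. Conversely, for any $x\in M_n(S)$ and $a\in O$, the relation $tI_{2n}\otimes a+\tilde x\geq0$ implies $\|x\|\leq t$. Thus, (F4) applies to the net $O$.
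\end{proof}

By Theorem \ref{thm:sharp}(b), one cannot replace $\gamma_2$ by $\gamma_1$ in (A3). Commutativity is needed as well.

\begin{eg}\label{eg:M2}
Let $R$ be $\BC^2$ with the function system structure induced by $(a,b)\mapsto(a,b,a+b)\in\BC^3$, and let $S:=(R^\rd)^\rd$. By \eqref{eqt:hull}, $\beta_S$ is a complete isometry. The set $\CQ_k(R)$ consists of the maps $(a,b)\mapsto aP+bQ$ with $0\leq P,Q\leq1$. By convexity, it suffices to use projections $P$ and $Q$ in \eqref{eqt:dd}. A pair of projections in $M_k$ splits into blocks of size at most two. Hence $S$ is a subsystem of $C(X,M_2)$, where $X$ is the space of pairs of projections in $M_2$. However, $S=S^{**}$ is not unital. Indeed, a unit would dominate the contractions $(1,0)$ and $(0,1)$, and hence also $(1,1)$, which has norm $2$.
\end{eg}

\section{Function systems with almost isometric duality}

In this section, we show that the constant $1$ in Theorem \ref{thm:rigid} cannot be increased, even if the conclusion is only required up to isomorphism. We need the following estimate, which is a variant of the Davis--Kahan inequality \cite{DK}.

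\begin{lem}\label{lem:sparse}
Let $c,a_1,\dots,a_m\in(M_n)_\sa$ satisfy $c\leq t$ and $\sum_ia_i^2\leq C$, and let $\delta>0$. If $q_i$ is the spectral projection of $c+a_i$ for the interval $(t+\delta,\infty)$, then $\sum_iq_i\leq C/\delta^2$.
\end{lem}
\begin{proof}
Let $\xi$ be a unit eigenvector of $\sum_iq_i$ for its largest eigenvalue $\lambda$. Then $\sum_i\|q_i\xi\|^2=\lambda$, and
\[
{\sum}_i\langle(c+a_i)q_i\xi,\xi\rangle\geq(t+\delta)\lambda,\qquad{\sum}_i\langle cq_i\xi,\xi\rangle=\lambda\langle c\xi,\xi\rangle\leq t\lambda.
\]
Subtracting, we get $\delta\lambda\leq\sum_i\langle q_i\xi,a_i\xi\rangle\leq(\lambda C)^{1/2}$.
\end{proof}

\begin{thm}\label{thm:unstable}
For every $\epsilon\in(0,1)$, there is a function system $S\subseteq c_0$ with a generating cone such that $\|\beta_S^{-1}\|_\cb\leq1+4\epsilon$ and $S^{**}$ has no order unit. In particular, there is no bounded order isomorphism from $S$ onto an approximately unital operator system.
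\end{thm}
\begin{proof}
The system $S$ will be the $c_0$-direct sum of finite dimensional function systems $S_R$ ($R\in\BN$).

\smnoind
\emph{Step 1: The system $S_R$.}
Set $t_r:=(1+\epsilon)^{-r}$ for $0\leq r\leq R$, and $\delta:=\epsilon t_R/4$. Choose an integer $N\geq1/\delta$, and put $L:=N^R$. A \emph{block of order $r$} is one of the intervals
\[
\{(l-1)N^r+1,\dots,lN^r\}\subseteq\{1,\dots,L\},\qquad1\leq l\leq N^{R-r}.
\]
Let $b$ be the total number of blocks of orders $0,\dots,R$. Define
\[
p_1:=1/2\quad\text{and}\quad p_j:=\delta^4p_{j-1}/b\quad(2\leq j\leq L),
\]
and fix an integer $m\geq1/(p_Lt_R^2)$. Let $\Omega$ be the set of all subsets of $\{1,\dots,m\}$. We write $\BE_j$ for the expectation with respect to a random set $A\in\Omega$ that contains each point independently with probability $p_j$.

As a $^*$-vector space, $S_R$ consists of all tuples $x=(x_1,\dots,x_L)$ of complex functions on $\Omega$. For a block $J$ of order $r$ and $1\leq i\leq m$, define
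\[
c_J(x):=\frac1{|J|}\sum_{j\in J}\BE_jx_j,\qquad a_{i,J}(x):=\frac1{|J|}\sum_{j\in J}\big(\BE_j[x_j\mid i\in A]-\BE_jx_j\big),
\]
and
\[
f_{i,J}:=t_rc_J+a_{i,J}.
\]
We embed $S_R$ into a finite dimensional commutative $C^*$-algebra by using, as coordinates, all the evaluations $x\mapsto x_j(A)$ and all the functionals $f_{i,J}/(t_r+\epsilon)$, where $r$ is the order of $J$. These functionals will be applied entrywise to matrices over $S_R$.

The variables $\chi_i:=p_j^{-1}1_{\{i\in A\}}-1$ are orthogonal with respect to $\BE_j$. They satisfy $\BE_j\chi_i^2\leq1/p_j$ and $a_{i,\{j\}}(x)=\BE_j[\chi_ix_j]$. Apply Bessel's inequality to the vector valued functions $x_j(\cdot)\xi$ for $\xi\in\BC^n$, and average over $j\in J$. By convexity, we obtain
\begin{equation}\label{eqt:Bessel}
{\sum}_{i=1}^ma_{i,J}(x)^2\leq1/p_{\max J}\qquad(x\in B_{M_n(S_R)_\sa}).
\end{equation}

\smnoind
\emph{Step 2: $\gamma(S_R)\leq1+4\epsilon$.}
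Fix $x\in B_{M_n(S_R)_\sa}$. For a block $J$ of order $r$, let $q_{i,J}$ be the spectral projection of $f_{i,J}(x)$ for the interval $(t_r+\delta,\infty)$. We have $f_{i,J}(x)\leq t_r+\epsilon$ and $\|c_J(x)\|\leq1$. The first inequality, together with \eqref{eqt:Bessel} and Lemma \ref{lem:sparse}, gives
\begin{equation}\label{eqt:demand}
f_{i,J}(x)\leq t_r+\delta+\epsilon q_{i,J}\qquad\text{and}\qquad{\sum}_iq_{i,J}\leq\frac1{\delta^2p_{\max J}}.
\end{equation}
For $1\leq j\leq L$ and $A\in\Omega$, set
\[
Z_j(A):=\sum_{J:\,\max J<j}\ \sum_{i\in A}q_{i,J}\qquad\text{and}\qquad W_j(A):=Z_j(A)\big(Z_j(A)+\delta\big)^{-1},
\]
where $J$ runs over blocks of all orders. Then $Z_1=0$, and $\BE_jZ_j\leq p_jb/(\delta^2p_{j-1})=\delta^2$ for $j\geq2$. Since $W_j\leq Z_j/\delta$, we have
\begin{equation}\label{eqt:W-small}
0\leq W_j\leq1\qquad\text{and}\qquad\BE_jW_j\leq\delta.
\end{equation}
The function $z\mapsto z/(z+\delta)$ is operator monotone on $[0,\infty)$. Hence $W_j(A)\geq q_{i,J}/(1+\delta)$ whenever $i\in A$ and $\max J<j$, and so
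\begin{equation}\label{eqt:supply}
\BE_j[W_j\mid i\in A]\geq q_{i,J}-\delta\qquad(\max J<j).
\end{equation}

Define $u\in M_n(S_R)_\sa$ by $u_j:=1+3\epsilon+\epsilon W_j$. For a block $J$ of order $r$,
\begin{equation}\label{eqt:f-u}
f_{i,J}(u)=(1+3\epsilon)t_r+\frac\epsilon{|J|}\sum_{j\in J}\big(\BE_j[W_j\mid i\in A]-(1-t_r)\BE_jW_j\big).
\end{equation}
By \eqref{eqt:W-small}, this lies between $t_r-\delta\geq0$ and $(1+3\epsilon)t_r+\epsilon$. As $1\leq u_j\leq1+4\epsilon$, it follows that $u\geq0$ and $\|u\|\leq1+4\epsilon$.

It remains to check that $x\leq u$. Clearly $x_j\leq u_j$ for every $j$. This also settles the blocks of order $0$, because $f_{i,\{j\}}(x)=\BE_j[x_j\mid i\in A]$. Let $J$ be a block of order $r\geq1$, and let $J_1<\dots<J_N$ be the blocks of order $r-1$ that it contains. Put $\bar q:=N^{-1}\sum_{l=1}^Nq_{i,J_l}$. Since $t_{r-1}=(1+\epsilon)t_r$, we have
\[
f_{i,J}=\frac1N\sum_{l=1}^Nf_{i,J_l}-\epsilon t_rc_J.
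\]
Thus, \eqref{eqt:demand} gives
\[
f_{i,J}(x)\leq(1+2\epsilon)t_r+\delta+\epsilon\bar q.
\]
On the other hand, for $j\in J_l$ with $l\geq2$, we may apply \eqref{eqt:supply} to the block $J_{l-1}$. This yields
\[
\frac1{|J|}\sum_{j\in J}\BE_j[W_j\mid i\in A]\geq\frac1N\sum_{l=1}^{N-1}q_{i,J_l}-\delta\geq\bar q-2\delta.
\]
By \eqref{eqt:W-small} and \eqref{eqt:f-u}, we get $f_{i,J}(u)\geq(1+3\epsilon)t_r+\epsilon\bar q-3\delta$. Consequently,
\[
f_{i,J}(u)-f_{i,J}(x)\geq\epsilon t_r-4\delta\geq0,
\]
as required.

\smnoind
\emph{Step 3: Order units of $S_R$ are large.}
For $1\leq i\leq m$, define $y^i\in S_R$ by $y^i_j(A):=\epsilon1_{\{i\in A\}}$. Let $J$ be a block of order $r$. Then $f_{i',J}(y^i)$ is the average over $j\in J$ of $\epsilon(1-(1-t_r)p_j)$ if $i'=i$, and of $\epsilon t_rp_j$ if $i'\neq i$. All these numbers lie in $[0,\epsilon]$, so $y^i\in B^+_{S_R}$. For the block $J_0:=\{1,\dots,L\}$, we have $f_{i,J_0}(y^i)\geq\epsilon/2$.

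Let $e\in(S_R)_\sa$. By \eqref{eqt:Bessel} and the Cauchy--Schwarz inequality,
\[
\frac1m\sum_{i=1}^mf_{i,J_0}(e)\leq\big(t_R+(mp_L)^{-1/2}\big)\|e\|\leq2t_R\|e\|.
\]
Choose $i$ with $f_{i,J_0}(e)\leq2t_R\|e\|$. As $f_{i,J_0}$ is a positive functional, the element $y:=y^i\in B^+_{S_R}$ has the following property:
\begin{equation}\label{eqt:no-unit}
\lambda>0\text{ and }y\leq\lambda e\quad\text{imply}\quad\lambda\|e\|\geq\epsilon(1+\epsilon)^R/4.
\end{equation}

\smnoind
\emph{Step 4: The direct sum.}
The $c_0$-direct sum $S$ of the systems $S_R$ is a function system in $c_0$. By Step 2, $\gamma(S)\leq1+4\epsilon$. Hence $S$ has a generating cone, and Theorem \ref{thm:norm}(b) gives $\|\beta_S^{-1}\|_\cb\leq1+4\epsilon$. The bidual $S^{**}$ is the $\ell^\infty$-direct sum of the $S_R$, ordered coordinatewise. Given $e=(e_R)_R\in S^{**}_\sa$, choose $y_R\in B^+_{S_R}$ satisfying \eqref{eqt:no-unit} for $e_R$. No positive multiple of $e$ dominates $(y_R)_R\in S^{**}$, so $e$ is not an order unit. The last assertion follows from (F4), because a bounded order isomorphism between operator systems induces an order isomorphism between their biduals.
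\end{proof}

\end{document}
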